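\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newtheorem{lem}{Lemma}
\newenvironment{pf}{{\bf Proof. }}{\hfill $\square$\medskip}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\p}{{\mathfrak p}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Elliptic CR-manifolds with torsion and maximal isotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the sharp bound for the isotropy of a non-quadratic elliptic CR-manifold of CR-dimension and codimension two, without assuming vanishing torsion, embeddability or analyticity. The bound is $5$, whereas it is $4$ in the torsion-free case. It is attained exactly by the non-quadratic manifolds $\bar w_2=z_1\bar z_2+w_1U(|w_2|^2)$. We also list all real-analytic elliptic CR-manifolds with $4$-dimensional isotropy.
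\end{abstract}

\maketitle

\section{Introduction}

In \cite{ES05,ES07} Ezhov and Schmalz studied torsion-free elliptic CR-manifolds by means of holomorphic second order ODE. By the main theorem of \cite{ES07}, the isotropy of such a manifold has dimension $10$ for the quadric, dimension $4$ for the equations
\begin{equation}\label{old}
y''=y^l(y-xy')^3,\qquad y''=y^ly'(y-xy')^2+Cy^{2l+2}(y-xy')^3,
\end{equation}
and dimension at most $3$ otherwise. Vanishing of the torsion is a standing assumption of that paper, although the list $10,4,3,2,1,0$ of dimensions is announced there for elliptic CR-manifolds in general.

Our aim is to solve the problem for arbitrary torsion. The answer turns out to be different. The manifold
$$\bar w_2=z_1\bar z_2+w_1(1+|w_2|^4)$$
in $\C^4$ is elliptic, is not equivalent to the quadric, and has $5$-dimensional isotropy at the origin. We prove that $5$ is the optimal bound for all non-quadratic $C^\infty$ germs, embeddable or not. Equality holds exactly for
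\begin{equation}\label{MU}
M_U:\quad \bar w_2=z_1\bar z_2+w_1U(|w_2|^2),\qquad U(0)=1,\quad U'(0)=0,
\end{equation}
where $U$ is a non-constant germ of a smooth complex-valued function on $[0,\infty)$. The function $U$ is unique up to rescaling of its argument (Theorem \ref{five}). We then show that the real-analytic manifolds with $4$-dimensional isotropy form four explicit families (Theorem \ref{four}). Two of them depend on arbitrary functions, and the equations (\ref{old}) are the torsion-free members of the last one.

Section \ref{prel} collects the required facts on the Cartan connection, and Section \ref{exa} treats the manifolds $M_U$.

In Section \ref{lead} we study the first non-zero Taylor term of the curvature. At points where the harmonic curvature does not vanish, restrictions of this kind are the basis of the work of Kruglikov and The \cite{KT}. Here we have to allow zeros of any order.

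Section \ref{dyn} deals with zeros of infinite order. We use the method of shrinking curves by automorphisms, due to Frances and Melnick \cite{FM} in conformal geometry and developed for parabolic geometries in \cite{CM,MN}.

In Section \ref{red} a theorem of \v Cap \cite{Cap} reduces the problem to a linear group acting on an almost complex surface. The two classifications follow in Sections \ref{sec5} and \ref{sec4}.

\section{Preliminaries}\label{prel}

Let $(M,0)$ be a germ of a smooth $6$-manifold with a rank $4$ distribution $D$ and a complex structure $J$ on $D$. We assume that the Levi form is $J$-invariant and that all non-zero real combinations of its two components are non-degenerate. As in \cite{ES07} we call $M$ an elliptic CR-manifold; no further integrability is required. There is a splitting $D=D^+\oplus D^-$ into complex lines, canonical up to the labelling. The \emph{isotropy} is the Lie algebra of germs of infinitesimal automorphisms that vanish at $0$. All dimensions are real. We call $M$ \emph{flat} if it is equivalent, as a germ, to the quadric $\bar w_2=z_1\bar z_2+w_1$.

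\subsection*{The Cartan connection}
Consider $G=\operatorname{PSL}(3,\C)$ as a real group, with upper triangular subgroup $P$ and matrix units $E_{ij}$, $0\le i,j\le2$. Let $\alpha$, $\beta$, $\theta=\alpha+\beta$ be the roots of $E_{01}$, $E_{12}$, $E_{02}$. The element $E=\operatorname{diag}(1,0,-1)$ defines a grading of $\g$, in which $\g_0$ is the diagonal, $\g_1=\g_\alpha\oplus\g_\beta$ and $\g_2=\g_\theta$. Put $\p_+=\g_1\oplus\g_2$ and $\g_-=\g_{-1}\oplus\g_{-2}$.

By \cite{CS} (see also \cite{SS,CSl}), the structure on $M$ is equivalent to a regular normal Cartan connection $\omega$ with values in $\g$ on a principal $P$-bundle $\mathcal G\to M$. The bundles $D^+$, $D^-$ correspond to $\g_{-\beta}$, $\g_{-\alpha}$, on which $J$ acts by $i$ and $-i$ respectively. Relabelling $D^\pm$ exchanges the roles of $\g_\alpha$ and $\g_\beta$. The curvature satisfies $\kappa(\p,\cdot)=0$ and $\kappa(\g_i,\g_j)\subset\bigoplus_{l>i+j}\g_l$.

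By Kostant's theorem the harmonic curvature has eight components $\kappa_\nu:\mathcal G\to\C$. They satisfy $\kappa_\nu(ub)=b^{-\nu}\kappa_\nu(u)$, where $b^\nu$ is the character of $P$ with differential $\nu$. They all vanish near $0$ if and only if $M$ is flat. For $\nu=m_1\alpha+m_2\beta+m_1'\bar\alpha+m_2'\bar\beta$ put
$$j=2m_1-m_2,\qquad k=2m_2-m_1,\qquad d=m_2+m_2',$$
and define $j',k'$ in the same way from $m_1',m_2'$. The eight weights are
$$
\begin{array}{l|c|c||l|c|c}
\nu&(k,k')&d&\nu&(k,k')&d\\\hline
\nu_1=3\alpha+\beta&(-1,0)&1&\nu_5=\alpha+3\beta&(5,0)&3\\
\nu_2=\alpha+\bar\alpha-\beta&(-3,-1)&-1&\nu_6=\beta+\bar\alpha-\alpha&(3,-1)&1\\
\nu_3=\bar\alpha+\bar\theta-\theta&(-1,0)&0&\nu_7=\beta+\bar\beta-\alpha&(3,2)&2\\
\nu_4=\alpha+\bar\beta-\beta&(-3,2)&0&\nu_8=\bar\beta+\bar\theta-\theta&(-1,3)&1
\end{array}
$$
In all cases $j+j'+k+k'=\nu(E)>0$. The harmonic forms of weights $\nu_1,\nu_2,\nu_3$ vanish upon insertion of $\g_{-\beta}$.

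Fix $u\in\mathcal G$ over $0$. Infinitesimal automorphisms lift to $P$-invariant fields $\xi$ preserving $\omega$, and $\xi\mapsto\omega_u(\xi)$ maps the isotropy bijectively onto a subalgebra $\h\subset\p$. A change of $u$ conjugates $\h$ by an element of $P$. Let $H\subset P$ be the connected subgroup with Lie algebra $\h$, and let $\h_i$ be the projection of $\h\cap\bigoplus_{l\ge i}\g_l$ to $\g_i$. Then $\h_0\oplus\h_1\oplus\h_2$ is a subalgebra of the same dimension as $\h$.

For $z=(x,y,p)\in\C^3$ put
$$n(z)=1+xE_{10}+yE_{20}+pE_{21},\qquad q=y-xp.$$
The equation $g\,n(z)=n(g\cdot z)\,b$, with $b=b(g,z)\in P$, defines a rational action of $P$ on $\C^3$. For $g=\exp A$, $A\in\g_0$, we have
\begin{equation}\label{diag}
g\cdot z=(e^{-\alpha(A)}x,\,e^{-\theta(A)}y,\,e^{-\beta(A)}p),\qquad b^\nu=e^{\nu(A)}.
\end{equation}
For $g=1+rE_{01}+sE_{12}+tE_{02}$ we have
\begin{equation}\label{unip}
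g\cdot z=\Big(\frac{x+sy}{\Delta_1},\frac y{\Delta_1},\frac{p-rq}{\Delta_2}\Big),\qquad
b^\nu=\Delta_1^j\Delta_2^k\bar\Delta_1^{j'}\bar\Delta_2^{k'},
\end{equation}
where $\Delta_1=1+rx+ty$ and $\Delta_2=1+sp+(t-rs)q$ are the leading principal minors of $g\,n(z)$. In particular, $\g_\beta$ generates the \emph{shears} $(x,y)\mapsto(x+sy,y)$, $s\in\C$.

\begin{lem}\label{shear}
Let $F$ be a smooth germ at $0\in\C^3$ which is a polynomial of degree $\le m$ in $p$ and $\le m'$ in $\bar p$. Suppose that for small $s\in\C$
$$F\Big(x+sy,y,\frac p{1+sp}\Big)=(1+sp)^{-m}(1+\bar s\bar p)^{-m'}F(x,y,p).$$
Then $F=\sum f_{ll'}\,p^lq^{m-l}\bar p^{l'}\bar q^{m'-l'}$ with smooth functions $f_{ll'}$ of $y$. They are real-analytic if $F$ is.
\end{lem}

\begin{pf}
For $y\ne0$ the polynomials $p,q$ in the variable $p$ are linearly independent, so there is a unique such expansion with coefficients depending on $x,y$. A shear divides both $p$ and $q$ by $1+sp$. Hence the coefficients do not depend on $x$. The coefficient of $p^m\bar p^{m'}$ in $F$ is $\sum f_{ll'}(-x)^{m-l}(-\bar x)^{m'-l'}$. Differentiating it in $x,\bar x$ shows that the $f_{ll'}$ extend to $y=0$.
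\end{pf}

\subsection*{Non-holomorphic second order equations}
We extend the correspondence with ODE used in \cite{ES07}. Let $\mu=\partial_x\otimes\mu^1+\partial_y\otimes\mu^2$, where $\mu^1,\mu^2$ are smooth $(0,1)$-forms on $(\C^2,0)$ that vanish at $0$. The forms
$$\omega^1=dx-\mu^1,\qquad \omega^2=dy-\mu^2$$
are the $(1,0)$-forms of an almost complex structure $J_\mu$. On $\C^3$ put $\vartheta=\omega^2-p\omega^1$ and $D=\ker\vartheta$. On $D$ we have $d\vartheta=\omega^1\wedge(dp-B'\bar\omega^1)$ for a unique function $B'$. Given a smooth function $B(x,y,p)$, put
$$\varpi=dp-B\omega^1-B'\bar\omega^1,$$
and define $J$ on $D$ by declaring $\varpi$ and $\bar\omega^1$ complex linear. The Levi form is $\omega^1\wedge\varpi$, so we obtain an elliptic CR-manifold $M(\mu,B)$, with $D^+=\{\omega^1=0\}$ and $D^-=\{\varpi=0\}$.

For $\mu=0$ the CR-functions are those annihilated by
$$\partial_{\bar p}\quad\text{and}\quad\mathfrak Z=\partial_x+p\partial_y+B\partial_p.$$
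If moreover $B$ is holomorphic, this is the manifold associated in \cite{ES07} with $y''=B$. In particular $M(0,0)$ is the quadric.

The bundle $D^+$ is tangent to the fibres of the projection to $\C^2$. An equivalence between two manifolds $M(\mu,B)$ that preserves $D^+$ therefore descends to $\C^2$. The induced map is complex linear on an open set of complex tangent lines at each point, so it respects the structures $J_\mu$. If $\mu=0$ on both sides, it is a biholomorphism, and it transforms $B$ by the usual rule for the right hand side of an ODE. Since the quadric has an automorphism that exchanges $D^\pm$, we get:
\begin{equation}\label{nonflat}
\begin{gathered}
\text{if $M(\mu,B)$ is flat, then $J_\mu$ is integrable;}\\
\text{if $M(0,B)$ is flat, then $B$ is holomorphic.}
\end{gathered}
\end{equation}

A complex linear map of $\C^2$ preserves $J_\mu$ exactly when it preserves the tensor $\mu$. It then acts on $(\omega^1,\omega^2)$ as on $(dx,dy)$. Consequently it lifts to an automorphism of $M(\mu,B)$ if and only if it preserves $\mu$ and, by the usual rule, the equation $y''=B$.

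\section{Manifolds with five isotropic symmetries}\label{exa}

Let $V(y,\bar y)$ be smooth with $V(0)=1$, and put
\begin{equation}\label{V}
B=fp^2q,\qquad f=\frac{V_{yy}}{V-yV_y}.
\end{equation}
The functions
$$z_1=\frac{p(V-yV_y)}{V-xpV_y},\qquad w_1=\frac q{V-xpV_y},\qquad z_2=\bar x,\qquad w_2=\bar y$$
satisfy $y=z_1x+w_1V$ and $p=z_1+pw_1V_y$. From $\mathfrak Zq=-xB$ and $\mathfrak Z(V-xpV_y)=-x(BV_y+p^2V_{yy})$ we get $\mathfrak Zw_1=0$. The two identities then give $\mathfrak Zz_1=0$. So these functions embed $M(0,B)$ in $\C^4$ as
$$\bar w_2=z_1\bar z_2+w_1V(\bar w_2,w_2).$$

For $V=U(|y|^2)$ we obtain
\begin{equation}\label{rad}
M_U\cong M\big(0,\ \bar y^2\phi(|y|^2)\,p^2q\big),\qquad U''(t)=\phi(t)\big(U(t)-tU'(t)\big).
\end{equation}
This is a bijection between the germs $U$ in (\ref{MU}) and the non-zero smooth germs $\phi$.

\begin{prop}\label{example}
The manifolds (\ref{MU}) are not flat, and their isotropy has dimension at least $5$.
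\end{prop}

\begin{pf}
The germ $\bar y^2\phi(|y|^2)$ is not holomorphic, so (\ref{nonflat}) applies. For $s\in\C$, $\lambda\in\C^*$ and $\tau\in\R$, equation (\ref{MU}) is preserved by
\begin{align*}
(z_1,w_1,z_2,w_2)&\mapsto\Big(\frac{z_1}{1+sz_1},\frac{w_1}{1+sz_1},z_2+\bar sw_2,w_2\Big),\\
(z_1,w_1,z_2,w_2)&\mapsto(e^{i\tau}\lambda^{-1}z_1,\,e^{i\tau}w_1,\,\bar\lambda z_2,\,e^{-i\tau}w_2).
\end{align*}
On $\C^2$ these maps generate the group $(x,y)\mapsto(\lambda x+sy,e^{i\tau}y)$.
\end{pf}

\section{Nilpotent isotropy and the leading term of the curvature}\label{lead}

\begin{lem}\label{leading}
Suppose that $\kappa_\nu$ does not vanish to infinite order at $u$. Then:
\begin{enumerate}
\item There is a polynomial $F\ne0$ in $z,\bar z$ with $F(g\cdot z)=b(g,z)^\nu F(z)$ for all $g\in\exp\h_i$, $i=0,1,2$.
\item $\h_2=0$, and $\h_1$ is contained in $\g_\alpha$ or in $\g_\beta$.
\item If $0\ne\h_1\subset\g_\beta$, then $\deg_pF\le-k$ and $\deg_{\bar p}F\le-k'$. In particular $\nu\in\{\nu_1,\nu_2,\nu_3\}$.
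\end{enumerate}
\end{lem}

\begin{pf}
Write $\hat Y=\omega^{-1}(Y)$. For a word $Y_1\cdots Y_r$ of homogeneous elements of $\g$ put
$$\Lambda(Y_1\cdots Y_r)=(\hat Y_1\cdots\hat Y_r\kappa_\nu)(u),$$
and call $-\sum\deg Y_i$ its weight. For $X\in\p$ we have
\begin{equation}\label{comm}
[\hat X,\hat Y]=\widehat{[X,Y]},\qquad \hat X\kappa_\nu=-\nu(X)\kappa_\nu,
\end{equation}
where $\nu(\p_+)=0$. These relations reduce a word with one letter from $\p$ to a combination of words in $\g_-$ of the same weight.

Let $N$ be the least weight of a word in $\g_-$ on which $\Lambda\neq0$. When two letters of a word of weight $N$ are commuted, the curvature contributes only words of smaller weight with at most one letter from $\p$. So in weight $N$ the functional $\Lambda$ factors through the enveloping algebra of $\g_-$. Hence there is a unique weighted homogeneous polynomial $F\ne0$ of degree $N$ on $\exp\g_-=\{n(z)\}$ whose left invariant derivatives of weight $N$ at the identity are given by $\Lambda$. Extend it by $F(n(z)b)=b^{-\nu}F(z)$.

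Let $X\in\h$ have lowest part $X_i\in\g_i$. The function $\hat Y_1\cdots\hat Y_r\kappa_\nu$ is invariant under automorphisms, so $\Lambda(XY_1\cdots Y_r)=0$. If $Y_1\cdots Y_r$ is a word in $\g_-$ of weight $N+i$, only $X_i$ contributes. Since (\ref{comm}) also holds for $F$ on $G$, we get $(X_iY_1\cdots Y_rF)(1)=0$. For words of other weights this holds by homogeneity. Thus the right invariant field of $X_i$ annihilates $F$, which proves (1).

Now let $X\in\h_1\cup\h_2$, $X\notin\g_\alpha$. For $g=\exp X$ we have $(s,t)\ne(0,0)$ in (\ref{unip}), so $\Delta_2$ has degree one in $p$. In the rational identity (1) we may treat $z$ and $\bar z$ as independent. Let $p\to\infty$, with the other five variables fixed and generic. Then $g\cdot z$ converges, and so $F=O(|p|^{-k})$. Therefore $0\le\deg_pF\le-k$, and likewise $0\le\deg_{\bar p}F\le-k'$. This proves (3).

The automorphism of $(G,P)$ that exchanges $\alpha$ and $\beta$ shows in the same way that $X\notin\g_\beta$ implies $j,j'\le0$. As $j+j'+k+k'>0$, we have $\h_1\cup\h_2\subset\g_\alpha\cup\g_\beta$. This proves (2).
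\end{pf}

\section{Isotropy algebras that force flatness}\label{dyn}

Fix a neighbourhood of $0$ on which all fields of the isotropy are defined. For a piecewise smooth path $\gamma:[0,1]\to\C^3$ starting at $0$, define $\hat\gamma$ in $\mathcal G$ by
$$\hat\gamma(0)=u,\qquad \omega(\hat\gamma')=n(\gamma)^{-1}n(\gamma)'.$$
Call $\gamma$ \emph{short} if its Euclidean length $|\gamma|$ is less than $\varepsilon$. We choose $\varepsilon<1$ so small that the lifts of short paths exist and stay in a fixed compact set over our neighbourhood. The distance from $u$ to $\hat\gamma(1)$ is $O(|\gamma|)$. Put $K_\nu(\gamma)=\kappa_\nu(\hat\gamma(1))$. This is bounded on short paths.

The next lemma is a version of \cite[Proposition 4.3]{FM} for arbitrary paths.

\begin{lem}\label{paths}
Let $g_t$ be a piecewise smooth path in $H$ with $g_0=1$, such that all paths $g_t\cdot\gamma$ are defined and short. Let $\Phi_t$ be the flow of the time-dependent infinitesimal automorphism that corresponds to $\dot g_tg_t^{-1}$. Then, with $b_t=b(g_t,\gamma(1))$,
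$$\Phi_t(\hat\gamma(1))=\widehat{g_t\cdot\gamma}(1)\,b_t,\qquad K_\nu(g_t\cdot\gamma)=b_t^\nu K_\nu(\gamma).$$
\end{lem}

\begin{pf}
As long as $\Phi_t$ is defined along $\hat\gamma$, the curves $\Phi_t\circ\hat\gamma$ and $\widehat{g_t\cdot\gamma}\;b(g_t,\gamma)$ both start at $ug_t$ and have $\omega$-velocity $n(\gamma)^{-1}n(\gamma)'$. So they coincide. For bounded $t$ the second curve stays in a compact set, and hence the flow can be continued. Finally, $\kappa_\nu\circ\Phi_t=\kappa_\nu$.
\end{pf}

We say that $\gamma$ \emph{can be shrunk} if there is such a path $g_t$, $0\le t<\infty$, with $|g_t\cdot\gamma|=O(1/t)$ and with all $b_t^{-\nu}$ of at most polynomial growth. Lemma \ref{paths} gives:
\begin{equation}\label{shrink}
\begin{gathered}
\text{if $\gamma$ can be shrunk and $\kappa_\nu$ vanishes to infinite order at $u$,}\\
\text{then }K_\nu(\gamma)=0.
\end{gathered}
\end{equation}

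Let $\gamma_z$ be the broken line from $0$ through $(x,y,0)$ to $z=(x,y,p)$. The projections of the points $\hat\gamma_z(1)$ form a chart of $M$, and $F_\nu(z)=K_\nu(\gamma_z)$ is a smooth function that represents $\kappa_\nu$ in this chart. We start from points with
$$|x|<\delta,\qquad |p|<\delta,\qquad |y|<\delta^2,\qquad\text{where }\delta=\varepsilon/10.$$
For $\zeta\notin(-\infty,0]$ the arc $\tau\mapsto\tau/(1+\tau(\zeta-1))$, $0\le\tau\le1$, has length
$$L(\zeta)=\int_0^1\frac{d\tau}{|1+\tau(\zeta-1)|^2}=\frac{\arg\zeta}{\Im\zeta},$$
which is to be read as $1/\zeta$ for $\zeta>0$. Thus $L(\zeta)\le\pi/|\Im\zeta|$, and $L(\zeta)\le1/\Re\zeta$ if $\Re\zeta>0$.

\begin{prop}\label{flat}
Each of the following conditions implies that $M$ is flat:
$$\text{\rm(a) } E\in\h_0;\qquad\text{\rm(b) }\h_2=\g_2;\qquad\text{\rm(c) }\h_1=\g_\beta\text{ and }\h_2\ne0.$$
\end{prop}

\begin{pf}
(a) Every element of $E+\p_+$ is conjugate to $E$ under $P$, so we may assume $E\in\h$. For $t\ge0$ the paths $\exp(tE)\cdot\gamma_z$ are short, while $b_t^\nu=e^{t\nu(E)}\to\infty$. Since $K_\nu$ is bounded, $F_\nu=0$.

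(b) By Lemma \ref{leading} all $\kappa_\nu$ vanish to infinite order at $u$. For a dense set of $z$ the segment from $y$ to $q$ misses $0$. Then there is $c\in\C$ with $\Re(cy)>0$ and $\Re(cq)>0$. Take $g_t=\exp(tcE_{02})$. At $z$ we have $\Delta_1=1+tcy$ and $\Delta_2=1+tcq$.

The first leg of $g_t\cdot\gamma_z$ has length at most $(|x|+|y|)/\Re\Delta_1$. The second has length
$$\frac{|p|}{|\Delta_1|}L\Big(\frac{\Delta_2}{\Delta_1}\Big)=\frac{|p|\,\psi}{|\Delta_2|\sin\psi}\le\frac{\pi|p|}{\Re\Delta_2},$$
where $\psi$ is the angle between $\Delta_1$ and $\Delta_2$. The inequality is clear for $\psi\le\pi/2$. Otherwise it follows from $\psi\le\pi/2+|\arg\Delta_2|$. So $\gamma_z$ can be shrunk, and $F_\nu=0$ by (\ref{shrink}).

(c) By (b) and a diagonal conjugation we may assume $\h_2=\R E_{02}$. Then, for some $c\in\C$, the algebra $\h\cap\p_+$ consists of the elements $sE_{12}+(t+i\Im(cs))E_{02}$ with $s\in\C$, $t\in\R$. Conjugation by $\exp(-cE_{01})$ turns it into $\g_\beta\oplus\R E_{02}$.

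Let $u_x$ be the end of the lift of the segment from $0$ to $(x,0,0)$. The group $\exp t(E_{02}+xE_{12})$ fixes this segment pointwise, with $b_t=\exp(tE_{02})$. By Lemma \ref{paths}, the isotropy at $u_x$ contains $E_{02}$. By Lemma \ref{leading}, all $\kappa_\nu$ vanish to infinite order at $u_x$.

Now use $u_x$ as the base point; $\varepsilon$ can be chosen uniformly for small $x$. If $t\Re y>0$, then $\exp(tE_{02})$ maps the segment from $0$ to $(0,y,p)$ to an arc of length at most $(|y|+|p|)/(1+t\Re y)$. So this segment can be shrunk when $\Re y\ne0$, and all $\kappa_\nu$ vanish at the end of its lift. As $x,y,p$ vary, these ends project to a dense subset of a neighbourhood of $0$.
\end{pf}

\section{Reduction to shear invariant equations}\label{red}

In the next two lemmas we assume:
\begin{equation}\label{hyp}
\begin{gathered}
\text{$M$ is not flat, and either $\dim\h\ge5$,}\\
\text{or $M$ is real-analytic and $\dim\h=4$.}
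\end{gathered}
\end{equation}
For a non-flat real-analytic $M$, Lemma \ref{leading} applies to at least one $\nu$.

\begin{lem}\label{split}
After relabelling $D^\pm$ and changing $u$, we have $\h=\h_0\oplus\g_\beta$ with $\dim\h_0\le3$. In particular $\dim\h\le5$.
\end{lem}

\begin{pf}
By Proposition \ref{flat}, $E\notin\h_0$ and $\dim\h_2\le1$. In the analytic case $\h_2=0$. Thus $\dim\h_0\le3$ and $\dim\h_0+\dim\h_1\ge4$.

The bracket $\g_1\times\g_1\to\g_2$ is a complex symplectic form. A real hyperplane in $\g_1$ contains a complex line and a vector outside it, so its brackets fill $\g_2$. Hence $\dim\h_1\le2$ and $\dim\h_0\ge2$.

If some $X\in\h_1$ had two non-zero components, then $A\mapsto[A,X]$ would embed $\h_0\oplus\R E$ in $\h_1$, which is impossible. So we may assume $0\ne\h_1\subset\g_\beta$. If $\h_1$ were a real line, it would be preserved by $\h_0\oplus\R E=\g_0$, which is also impossible. Hence $\h_1=\g_\beta$, and $\h_2=0$ by Proposition \ref{flat}(c).

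Next we arrange $\h=\h_0\oplus(\h\cap\p_+)$. If $\dim\h_0=3$, choose $A\in\h_0$ on which no root vanishes. After a conjugation $A\in\h$, and the kernel and image of $\operatorname{ad}A$ give the splitting. If $\dim\h_0=2$, then $M$ is analytic. By \cite[Section 3]{Me}, $\h$ then consists of all elements of $\p$ that annihilate the values at $u$ of $\kappa$ and of all its iterated $\omega$-derivatives. So $\h$ is the Lie algebra of a real algebraic subgroup of $P$. It is therefore the sum of $\h\cap\p_+$ and the Lie algebra of a torus, and the latter can be conjugated into $\g_0$.

We now have $\h\cap\p_+=\{sE_{12}+(cs+c'\bar s)E_{02}:s\in\C\}$ for some constants $c,c'$. Invariance under $\h_0$ means that $c\alpha$ and $c'(\theta-\bar\beta)$ vanish on $\h_0$. If $c\ne0$, conjugation by $\exp(-cE_{01})$ fixes $\h_0$ and removes $c$.

Suppose that $c'\ne0$. Then $\h_0$ is the plane $\ker(\theta-\bar\beta)$, so $M$ is analytic, and $\h_0$ contains the element with $\alpha=0$, $\beta=1$. Take $\nu\in\{\nu_1,\nu_2,\nu_3\}$ and $F$ from Lemma \ref{leading}. By (\ref{diag}), $F$ is homogeneous of degree $-d$ in $y,p,\bar y,\bar p$. By Lemma \ref{shear} this degree is at least $-k-k'$. But $-k-k'>-d$ for all three weights. Hence $c'=0$.
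\end{pf}

\begin{lem}\label{vanish}
The components $\kappa_{\nu_4},\dots,\kappa_{\nu_8}$ vanish near $0$.
\end{lem}

\begin{pf}
By Lemma \ref{leading} they vanish to infinite order at $u$. This settles the analytic case, so let $\dim\h_0=3$. We distinguish two cases.

Suppose first that $\Re\theta\not\equiv0$ on $\h_0$. Choose $A\in\h_0$ with $\Re\alpha(A)=1+w$ and $\Re\beta(A)=1-w$ for some $w\in\R$. By (\ref{shrink}) it suffices to shrink $\gamma_z$ when $yp\ne0$. Parametrize the shears by $\zeta=1+sp$ and put $\zeta_0=q/y$. The first leg of the sheared path is the segment from $0$ to
$$\Big(\frac yp(\zeta-\zeta_0),\,y,\,0\Big),$$
and the second leg has length $|p|L(\zeta)$.

Let $\eta=\pm i|p|/\delta$, with the sign of $\Im\zeta_0$ (either sign if $\zeta_0$ is real). Move $\zeta$ along the broken line from $1$ through $1+\eta$ to $\zeta_0+\eta$. During this motion $|x+sy|\le|x|+|y|/\delta\le2\delta$ and $|p|L(\zeta)\le\pi\delta$, so the paths remain short. Then, for $r\ge0$, apply the shear with $\zeta=\zeta_0+e^{wr}\eta$, followed by $\exp(rA)$. By (\ref{diag}) the two legs now have lengths at most $2\delta e^{-r}$ and $\pi\delta e^{-r}$. The factor $b^{-\nu}=e^{-r\nu(A)}\zeta^{-k}\bar\zeta^{-k'}$ is bounded by a constant times a power of $e^r$. So $\gamma_z$ can be shrunk.

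In the second case $\h_0=\{\Re\theta=0\}$. Then $H$ contains the maps $(x,y,p)\mapsto(\lambda x,y,p/\lambda)$, $\lambda\in\C^*$. For real $p\in(0,\delta)$ and $s\ge0$ consider
$$g_s\cdot z=\Big(\frac{x+sy}{1+\delta s},\ y,\ \frac{p(1+\delta s)}{1+sp}\Big).$$
Up to parametrization, $g_s\cdot\gamma_z$ is the short path $\gamma_{g_s\cdot z}$. Lemma \ref{paths} gives
$$F_\nu(g_s\cdot z)=(1+\delta s)^{d}\Big(\frac{1+sp}{1+\delta s}\Big)^{k+k'}F_\nu(z).$$
Let $s\to\infty$. For $\nu_5,\dots,\nu_8$ we have $d>0$, so $F_\nu=0$ for $p>0$. The maps with $|\lambda|=1$ extend this to all $p$.

For $\nu=\nu_4$ the limit gives $F_\nu(z)=C(y)p$ for $p>0$, where $C(y)=F_\nu(y/\delta,y,\delta)/\delta$. Moreover $F_\nu(\lambda x,y,p/\lambda)=\lambda^{-3}F_\nu(z)$ for $|\lambda|=1$. Hence $F_\nu=C(y)p^3/|p|^2$ for $p\ne0$. This is differentiable at $p=0$ only if $C=0$.
\end{pf}

\begin{prop}\label{reduce}
Let $M$ be an elliptic CR-manifold on which $\kappa_{\nu_4},\dots,\kappa_{\nu_8}$ vanish. Then $M\cong M(\mu,B)$, where $B$ is a polynomial of degree $\le3$ in $p$ that does not involve $\bar p$, and where $\h\cap(\g_0\oplus\g_\beta)$ acts on $(x,y)$ by the linear maps in (\ref{diag}) and (\ref{unip}). If $M$ is real-analytic, so are $\mu$ and $B$.
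\end{prop}

\begin{pf}
Let $Q\supset P$ be the parabolic subgroup with Lie algebra $\p\oplus\g_{-\beta}$. We use the following theorem of \v Cap \cite[Sections 2--4]{Cap}. If the harmonic curvature of a regular normal geometry of type $(G,P)$ vanishes upon insertion of $\g_{-\beta}$, then $(\mathcal G,\omega)$ is locally isomorphic to an open part of a Cartan geometry of type $(G,Q)$ over the local leaf space $\Sigma$ of $D^+$. (Such a geometry is an almost c-projective structure on $\Sigma$.)

Infinitesimal automorphisms commute with all fields $\hat Y$, so they descend to $\Sigma$. Let $x,y$ be the coordinates on $\Sigma$ obtained by flowing from $u$ along $\omega^{-1}(xE_{10}+yE_{20})$ for time one. Since $\g_0\oplus\g_\beta$ normalizes $\C E_{10}\oplus\C E_{20}$, its intersection with $\h$ acts linearly, as stated.

The entries $\omega_{10},\omega_{20}$, pulled back by a section over $\Sigma$ through $u$, define an invariant almost complex structure and equal $dx,dy$ at $0$. Multiplying the section by a function with values in the Levi factor $\operatorname{GL}(2,\C)$ of $Q$, we bring them to the form $\omega^1=dx-\mu^1$, $\omega^2=dy-\mu^2$. Multiplying further by $\exp(pE_{21})$, we obtain coordinates $x,y,p$ on $M$ and a section of $\mathcal G$. Along it
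$$\omega_{10}=\omega^1,\qquad\omega_{20}=\vartheta,\qquad\omega_{21}=dp+\pi_0+p\pi_1+p^2\pi_2,$$
with $1$-forms $\pi_i$ on $\Sigma$. On $D$ we have $\omega^2=p\omega^1$. So there $\omega_{21}=dp-B\omega^1-B'\bar\omega^1$ with $B$ cubic in $p$. Regularity gives $d\vartheta=\omega^1\wedge\omega_{21}$ on $D$. Hence $\omega_{21}=\varpi$ on $D$, and $M=M(\mu,B)$.
\end{pf}

The last paragraph of the proof applies to any coordinates on $\Sigma$ that agree with $x,y$ to first order at $0$. We also obtain the following extension to arbitrary torsion of the description by shear invariant ODE in \cite{ES05}.

\begin{theo}\label{nilp}
Let $M$ be real-analytic and not flat, and let $\xi\ne0$ be an element of the isotropy with nilpotent linear part. Then $M\cong M(\mu,B)$ with $B$ cubic in $p$, in such a way that the flow of $\xi$ is $(x,y)\mapsto(x+ty,y)$, $t\in\R$.
\end{theo}

\begin{pf}
We have $\omega_u(\xi)\in\p_+$. By Lemma \ref{leading} we may assume that $\omega_u(\xi)=sE_{12}+tE_{02}$ with $s\ne0$, and that $\kappa_{\nu_4},\dots,\kappa_{\nu_8}$ vanish. This element is conjugate to $E_{12}$ under $P$, so Proposition \ref{reduce} applies.
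\end{pf}

\section{Classification of manifolds with 5-dimensional isotropy}\label{sec5}

Assume (\ref{hyp}). By the previous section $M=M(\mu,B)$, and $\h=\h_0\oplus\g_\beta$ acts linearly. Put
$$R=x\partial_x+y\partial_y,\qquad\sigma=y\,dx-x\,dy.$$
Apply Lemma \ref{shear} to $B$ with $(m,m')=(3,0)$, and to $(\mu^2-p\mu^1)(\partial_{\bar x}+\bar p\partial_{\bar y})$ with $(m,m')=(1,1)$. This gives
$$B=\sum_{l=0}^3f_l\,p^lq^{3-l},\qquad\mu=(a_0\partial_x+a_1R)\otimes d\bar y+(c_0\partial_x+c_1R)\otimes\bar\sigma,$$
with eight smooth functions of $y$.

Write an element of $\h_0$ as $(\lambda,\rho)\in\C^2$ if its flow is $(e^{\lambda t}x,e^{\rho t}y)$. Invariance means that each of the eight functions satisfies
\begin{equation}\label{inv}
f(e^{\rho t}y)=e^{-wt}f(y),
\end{equation}
where $w$ is given by
$$
\begin{array}{c|c|c|c|c|c}
f&a_0&a_1&c_0&c_1&f_l\\\hline
w&\bar\rho-\lambda&\bar\rho&\bar\rho+\bar\lambda-\lambda&\bar\rho+\bar\lambda&2\rho+(2-l)\lambda
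\end{array}
$$

Suppose that $\h_0$ contains an element $(\lambda,0)\ne0$. This always holds if $\dim\h=5$. By (\ref{inv}) only $a_1,c_0,f_2$ can be non-zero, and $c_0=0$ unless $\lambda$ is real. If some element of $\h_0$ had $\Re\rho<0$, then $\Re w<0$ for these three functions. Letting $t\to\infty$ would show that they vanish, and $M$ would be flat. Hence $\Re\rho=0$ on $\h_0$.

Under the same assumption we can remove $a_1$. The form $\omega^2=dy-ya_1d\bar y$ defines a complex structure on the $y$-plane. Let $Y=y+O(|y|^2)$ be a holomorphic coordinate for it. If $\rho\not\equiv0$ on $\h_0$, this structure is invariant under rotations, and we replace $Y$ by the average of $e^{-it}Y(e^{it}y)$. Whitney's theorem on even functions then gives $Y=y\chi$, with $\chi$ a smooth function of $|y|^2$. If $\rho\equiv0$, then $\dim\h=4$ and $M$ is analytic. In that case $Y_{\bar y}+ya_1Y_y=0$ shows that the power series $Y(y,\bar y)$ is again of the form $y\chi$. In both cases the change of coordinates $(x,y)\mapsto(\chi x,\chi y)$ commutes with $H$ and makes $dy$ a $(1,0)$-form. Thus we may assume
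\begin{equation}\label{caseA}
\mu=c_0\,\partial_x\otimes\bar\sigma,\qquad B=f_2\,p^2q,\qquad\h_0\subset\{\Re\rho=0\}.
\end{equation}

\begin{theo}\label{five}
The isotropy of a germ of a $C^\infty$ elliptic CR-manifold, with arbitrary torsion, has
\begin{enumerate}
\item dimension $10$ if the germ is equivalent to the quadric,
\item dimension $5$ if it is equivalent to one of the manifolds (\ref{MU}),
\item dimension at most $4$ otherwise.
\end{enumerate}
Two germs $M_U$ and $M_{\tilde U}$ are equivalent if and only if $U(t)=\tilde U(rt)$ for some $r>0$.
\end{theo}

\begin{pf}
The isotropy of the quadric is $\p$. For all other germs $\dim\h\le5$ by Lemma \ref{split}, and $M_U$ attains this bound by Proposition \ref{example}.

Let $\dim\h=5$. Then $\h_0=\{\Re\rho=0\}$ in (\ref{caseA}). The element $(i,0)$ gives $c_0=0$. The element $(0,i)$ gives $f_2(e^{it}y)=e^{-2it}f_2(y)$. By Whitney's theorem $f_2=\bar y^2\phi(|y|^2)$ with $\phi$ smooth. So $M\cong M_U$ by (\ref{rad}).

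On a manifold (\ref{V}) with $f_{\bar y}\not\equiv0$ the bundle $D^-$ is not integrable, because the $\partial_p$-component of $[\bar{\mathfrak Z},\mathfrak Z]$ is $\bar pf_{\bar y}p^2q$. An equivalence $M_U\to M_{\tilde U}$ therefore preserves $D^+$. It is a biholomorphism $(X,Y)$ of $(\C^2,0)$ that normalizes the algebra of fields
$$(\lambda x+sy)\partial_x+i\tau y\partial_y,\qquad\lambda,s\in\C,\quad\tau\in\R.$$
It maps $y\partial_x$ to a constant multiple of itself, so $Y=Y(y)$ and $X=cxY/y+h(y)$. The function $Y$ conjugates rotations to rotations, so $Y=c'y$. The image $(X-h)\partial_X$ of $x\partial_x$ lies in the algebra, so $h$ is linear. Such a linear map is an equivalence exactly when $\phi(t)=r^2\tilde\phi(rt)$ with $r=|c'|^2$. This means $U(t)=\tilde U(rt)$.
\end{pf}

\section{Classification of manifolds with 4-dimensional isotropy}\label{sec4}

Let $M$ be real-analytic with $\dim\h=4$. The image $\rho(\h_0)$ has dimension $0$, $1$ or $2$. In the first two cases we have (\ref{caseA}).

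If $\rho(\h_0)=0$, then $(i,0)\in\h_0$ and $c_0=0$. Solving a linear ODE in $y$ with parameter $\bar y$, we write $f_2$ in the form (\ref{V}). The map $(x,y)\mapsto(x,y)/V(y,0)$ replaces $V$ by $V/V(y,0)$. So we may assume $f_2(y,0)=0$.

If $\rho(\h_0)=i\R$, then $f_2=\bar y^2\phi(|y|^2)$ by (\ref{inv}). Hence $c_0\ne0$, since otherwise $\dim\h\ge5$. Again by (\ref{inv}), $c_0(e^{it}y)=e^{iNt}c_0(y)$ for some integer $N$.

If $\rho(\h_0)=\C$, then $\h_0=\{\lambda=-m\rho-n\bar\rho\}$ for some $m,n\in\C$. By (\ref{inv}), a monomial $y^l\bar y^{l'}$ can occur in one of the eight functions only if $l\rho+l'\bar\rho+w=0$ on $\h_0$. Taking the real part at $\rho=1$ excludes $a_1$, $c_0$ and $f_2$. For the other functions we find
$$
\begin{array}{c|c|c|c|c|c}
f&a_0&f_3&c_1&f_1&f_0\\\hline
l&-m&-m-2&\bar n&m-2&2m-2\\
l'&-n-1&-n&\bar m-1&n&2n
\end{array}
$$
Since $M$ is not flat, $m,n\in\frac12\mathbb Z$. The first two functions can occur only if $m+n<0$, and the last three only if $m+n>0$.

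Let $m+n<0$. A change $x\mapsto x-Cy^{-m}\bar y^{-n}$, which commutes with $H$, removes $a_0$. After rescaling $x$ we have $\mu=0$ and $B=y^l\bar y^{l'}p^3$. Here $l'\ge1$, because for $l'=0$ this is the linear equation $d^2x/dy^2=-y^l$, which gives the quadric.

\begin{theo}\label{four}
A germ of a real-analytic elliptic CR-manifold has $4$-dimensional isotropy if and only if it is equivalent to $M(\mu,B)$ with real-analytic data from the following list. Here $q=y-xp$, $R=x\partial_x+y\partial_y$ and $\sigma=y\,dx-x\,dy$.
\begin{enumerate}
\item[(I)] $\mu=0$ and $B=f(y,\bar y)\,p^2q$, where $f(y,0)=0$ and no map $(x,y)\mapsto(x,y)/(1-cy)$ brings $B$ to the form $\bar y^2\phi(|y|^2)p^2q$.
\item[(II)] $\mu=0$ and $B=y^l\bar y^{l'}p^3$, with integers $l\ge0$, $l'\ge1$.
\item[(III)] $\mu=c_0\,\partial_x\otimes\bar\sigma$ and $B=\bar y^2\phi(|y|^2)\,p^2q$, where $c_0\not\equiv0$ is a function of $y$ with $c_0(e^{it}y)=e^{iNt}c_0(y)$ for some $N\in\mathbb Z$.
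\item[(IV)] For $m,n\in\frac12\mathbb Z$,
$$\mu=C_2\,y^n\bar y^{m-1}R\otimes\bar\sigma,\qquad B=C_1\,y^{m-2}\bar y^n\,pq^2+C_0\,y^{2m-2}\bar y^{2n}q^3.$$
The constants $C_i\in\C$ are not all zero, and $C_i=0$ unless the exponents in its term are non-negative integers.
\end{enumerate}
All non-flat real-analytic germs other than these and the $M_U$ have isotropy of dimension at most $3$.
\end{theo}

\begin{pf}
Necessity was shown above. Conversely, each listed manifold admits the shears and a plane of diagonal symmetries $(\lambda,\rho)$. In the four cases this plane is, respectively,
$$\rho=0,\qquad\lambda=(l+2)\rho+l'\bar\rho,\qquad\R(1,0)+i\R(N-1,2),\qquad\lambda=-m\rho-n\bar\rho.$$

We check that none of them is flat. Let $\mu=W\otimes\bar\sigma$ with $W=c_0\partial_x+c_1R$. For $y\ne0$ the $(0,1)$-fields of $J_\mu$ are spanned by $\bar R$ and $\partial_{\bar x}+\bar yW$. Modulo these fields their bracket is $\partial_{\bar y}(\bar y^2W)$. So $J_\mu$ is integrable only if $W=0$. Now (\ref{nonflat}) covers all cases except (IV) with $C_2=0$ and $n=0$. After rescaling, these are the equations (\ref{old}), which are not flat by \cite{ES07}.

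By Theorem \ref{five} it remains to show that no listed manifold is equivalent to an $M_U$. The isotropy of $M_U$ acts on $T_0M/D_0$ by rotations, whereas in (II) and (IV) it also generates dilations of this plane. Any equivalence from $M(\mu,B)$ to $M_U$ preserves $D^+$, because $D^-$ is not integrable on $M_U$. This excludes (III), where $J_\mu$ is not integrable.

Finally, suppose that a manifold (I) has $5$-dimensional isotropy. By Section \ref{sec5}, a biholomorphism takes $B$ to the form (\ref{rad}) with $\phi$ analytic. Setting $\bar y=0$ in the transformation rule shows that this map preserves $y''=0$, so it belongs to $P$. It also normalizes the shears, which form the nilpotent part of the isotropy. Hence its unipotent factor has $r=0$ in (\ref{unip}). It is therefore a map $(x,y)\mapsto(x,y)/(1-cy)$ followed by a shear and a diagonal map. The last two preserve the form (\ref{rad}), and this contradicts the condition in (I).
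\end{pf}

\begin{rem}
Theorem \ref{four}, unlike Theorem \ref{five}, needs analyticity. Let $\chi\ne0$ be smooth with support in $[1,2]$, and put
$$B=e^{-1/|y|^2}\chi(|q/p|)\,\bar y^2p^2q.$$
Near $0$ we have $|y|\le3|p|$ on the support of $B$, so $B$ is smooth. The manifold $M(0,B)$ admits the shears and the rotations of $x$ and of $y$. Since $[\partial_{\bar p},\mathfrak Z]=B_{\bar p}\partial_p$, its CR-structure is not integrable on any neighbourhood of $0$. By Theorem \ref{five} its isotropy has dimension exactly $4$. It agrees with the quadric to infinite order at $0$, so it is not in the list.
\end{rem}

\end{document}
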